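\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\mc}{\mathcal}
\newcommand{\dd}{\partial}
\newcommand{\Ch}{\mathrm{Ch}_\hbar}
\newcommand{\res}{\mathrm{res}_\hbar}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\OO}{\mathrm O}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}
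\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\NF}{NF}
\DeclareMathOperator{\Div}{div}

\title{S-Duality for the Quantum Chiral Ring of $\mc N=4$ Super Yang--Mills Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the chiral ring of the holomorphic twist of 4-dimensional $\mc N=4$ super Yang--Mills theory, to all loop orders, for the gauge groups $\GL_n$, $\Sp_{2n}$ and $\SO_N$. The main theorem is a quantum form of Chevalley restriction: once $\hbar$ is inverted, the chiral ring is the ring of Weyl-invariant functions on $\ft\otimes\CC^{3|2}$. In particular the Langlands dual groups $\SO_{2n+1}$ and $\Sp_{2n}$ have isomorphic chiral rings in every rank, as S-duality predicts, although their classical chiral rings differ for all $n\ge3$. Every excess classical operator is lifted by loop order $n-2$. The proof combines an exact formula for a Pfaffian operator with a volume-preserving symmetry of the quantum ring.
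\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

S-duality predicts that 4-dimensional $\mc N=4$ super Yang--Mills theories with Langlands dual gauge groups are equivalent. Kapustin and Witten \cite{KW} related this prediction to the geometric Langlands correspondence by passing to twists. Elliott, Gwilliam and Williams \cite{EGW} constructed perturbative quantizations of all the twists, and left open how S-duality interacts with their observables.

The question is sharpest for the holomorphic twist, of which the others are deformations, and for the groups $\SO_{2n+1}$ and $\Sp_{2n}$. Here the classical local operators \emph{violate} duality: Chang and Lin \cite{CL}, building on \cite{GLRT}, found classes for $\SO_7$ with no counterpart for $\Sp_6$. Any duality must therefore be produced by quantum corrections, as proposed in \cite{Chang}. Our aim is to prove that this happens, in every rank, for the whole chiral ring.

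The chiral ring $\Ch(G)$ is the bottom cohomology of the complex of quantum local operators; physically, it is the $\frac18$-BPS sector. It is an explicit $\CC[\hbar]$-algebra (Definition~\ref{def:ch}). Modulo $\hbar$ it is the ring of invariant functions on the scheme of three even and two odd supercommuting elements of $\fg$. Write $V=\CC^{3|2}$, and let $\ft$ and $W$ be a Cartan subalgebra and the Weyl group. Kinney, Maldacena, Minwalla and Raju \cite{KMMR} count chiral operators by the ring $\CC[\ft\otimes V]^W$. For orthogonal groups the classical ring is too large. Our main result says that quantization removes exactly the excess.

\begin{theorem}[See Proposition \ref{prop:AC} and Theorem \ref{thm:orth}]\label{thm:main}
Let $G$ be $\GL_n$, $\Sp_{2n}$, $\SO_{2n}$ or $\SO_{2n+1}$. There is a surjection of $\CC[\hbar]$-algebras
\[
\res\colon \Ch(G)\longrightarrow \CC[\ft\otimes V]^W[\hbar],
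\]
deforming restriction to the Cartan subalgebra, whose kernel is annihilated by $\hbar^{\max(n-2,0)}$. In particular, $\res$ becomes an isomorphism when $\hbar$ is inverted or set equal to a nonzero number.
\end{theorem}

\begin{corollary}\label{cor:S}
For every $n$ there is an isomorphism of graded algebras
\[
\Ch(\SO_{2n+1})[\hbar^{-1}]\cong\Ch(\Sp_{2n})[\hbar^{-1}]
\]
which matches the symmetrized single-trace operators of the two theories.
\end{corollary}

The quantization in \cite{EGW} is exact at one loop. Even so, no fixed loop order suffices for Corollary~\ref{cor:S}.

\begin{theorem}[See Section \ref{sec:loops}]\label{thm:loops}
For $n\ge3$, let $r_n$ be the highest loop order at which a classical chiral operator of the $\SO_{2n+1}$ theory is lifted. Then $(n-2)/2\le r_n\le n-2$.
\end{theorem}

Let us compare these statements with earlier work. Choi and Lee \cite{ChoiLee} showed that the Konishi anomaly lifts the class of Chang and Lin. Kibe, van Leuven and Mathieson \cite{KLM1} identified the fourth power of the glueball operator $S$ as a descendant of that class, and lifted it using a trace relation. The closest work is that of Li, Liu and Chang \cite{LLC}. They compute the differential to all loop orders, and use Pfaffian and Gram-determinant relations to find three-loop lifts for $\SO_{11}$, $\SO_{12}$ and $\SO_{13}$. They also show that the excess powers of $S$ are lifted for every $\SO_{2n+1}$, with bounds on the loop order, and they match the theories of ranks three and four in a bounded range of charges. That classes visible on the Cartan subalgebra are never lifted is proved for multi-trace operators in \cite{LLC,KLM2}, and \cite{KLM2} constructs a quantum Cartan restriction by another method. The new content of Theorem~\ref{thm:main} is the converse: \emph{every} chiral operator that vanishes on the Cartan subalgebra is lifted, in every rank and for all charges, by a uniform loop order.

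The idea of the proof is as follows. The theorem amounts to showing that $\det(t+r)^{1/2}$ is a polynomial in $t$, for every even function $r$ on $V$ evaluated on the matrix fields. For symplectic groups this square root is a Pfaffian. For orthogonal groups one gets a Pfaffian by writing $t+r$ as the determinant of a $2\times2$ matrix of functions. That accounts for a quadratic form in three even variables, but not for a nondegenerate form on $V$. We show that the anomaly supplies the two missing odd directions. There are three steps.
\begin{enumerate}
\item We construct $\res$ as a Gaussian integral with a nilpotent propagator (Section~\ref{sec:res}).
\item We compute one Pfaffian exactly in $\hbar$, and deduce the required polynomiality when $r$ is a standard quadratic form on $V$ (Section~\ref{sec:pf}).
\item We pass to arbitrary $r$ using volume-preserving changes of coordinates (Section~\ref{sec:shear}).
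\end{enumerate}
The first step borrows from the glueball computations of \cite{CDSW,DGLVZ}. The third is modelled on Vey's volume-preserving Morse lemma \cite{Vey}.

\begin{remark}
Field theory enters only through the two published facts recalled in Section~\ref{sec:ops}, which lead to Definition~\ref{def:ch}. The rest of the paper is algebra. Our results are perturbative and concern the chiral ring. We do not prove S-duality for the higher cohomology groups, which contain the remaining $\frac1{16}$-BPS operators, and we do not determine $r_n$ exactly.~\hfill$\Diamond$
\end{remark}

\section{Review of Local Operators in the Holomorphic Twist}

\subsection{The Chiral Ring}\label{sec:ops}

Let $G$ be a complex reductive group, and fix a nondegenerate invariant form $(-,-)$ on $\fg$. For matrix groups we take $(a,b)=\Tr(ab)$. The classical local operators of the holomorphic twist form the relative Chevalley--Eilenberg complex of $\fg[z_1,z_2,\theta_1,\theta_2,\theta_3]$, where the $\theta_i$ are odd \cite{CY}. They are the invariant polynomials in the \emph{letters}: the derivatives of order $k\ge1$ at the origin of a $\fg$-valued superfield $c+\theta\phi+\theta^2\psi+\theta^3B$. Give such a letter degree $k-1$. The differential $Q_0$ then has degree $-1$.

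The letters of degree zero are three even elements $\phi_i$ and two odd elements $\lambda_\mu=\dd_\mu c$ of $\fg$. The letters of degree one are $\psi_i$, $\dd_\mu\phi_i$ and $\dd_\mu\dd_\nu c$. Up to nonzero constants, $Q_0$ sends these to $\dd\mc W/\dd\phi_i$, $[\lambda_\mu,\phi_i]$ and $[\lambda_\mu,\lambda_\nu]$, where
\[
\mc W=(\phi_1,[\phi_2,\phi_3]).
\]
The quantum differential $Q=\sum_r\hbar^rQ_r$ also has degree $-1$ \cite{BGKWWY}. We use two facts about it.
\begin{enumerate}
\item $Q_r$ annihilates any monomial in which fewer than $r$ letters are $\psi$, $B$ or their derivatives \cite{LLC}.
\item On an operator $\sum_i(v_i(\phi,\lambda),\psi_i)$, the term $Q_1$ is the generalized Konishi anomaly \cite{CDSW,BK}. This is a fixed nonzero multiple of $\sum_i\tr_\fg\big((\ad\lambda_1\ad\lambda_2-\ad\lambda_2\ad\lambda_1)\,\dd_iv_i\big)$, where $\dd_iv_i$ is the derivative of $v_i$ with respect to $\phi_i$, an endomorphism of $\fg$.
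\end{enumerate}
After rescaling $\hbar$, the degree zero cohomology of $Q$ is therefore the following.

\begin{definition}\label{def:ch}
Let $\mc O$ be the ring of polynomials in $\phi_i,\lambda_\mu\in\fg$. Let $\mc J\subset\mc O$ be the ideal generated by the coordinates of $[\lambda_\mu,\phi_i]$ and $[\lambda_\mu,\lambda_\nu]$, and put $L=\ad\lambda_1\ad\lambda_2$. View $v=(v_1,v_2,v_3)\in(\mc O\otimes\fg^3)^G$ as a vector field in the $\phi$ directions, and set
\[
K(v)=v(\mc W)+\hbar\Div v,\qquad \Div v=\sum_i\tr_\fg(L\,\dd_iv_i).
\]
The \emph{chiral ring} $\Ch(G)$ is the quotient of $(\mc O/\mc J)^G[\hbar]$ by the $\CC[\hbar]$-span of the $K(v)$.
\end{definition}

We adjoin auxiliary odd constants when convenient, so that the arguments of multilinear identities may be taken to be even. The relations are homogeneous for the grading in which $\phi_i,\lambda_1,\lambda_2,\hbar$ have degrees
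\begin{equation}\label{eq:grading}
(1,0,0),\quad(0,1,0),\quad(0,0,1),\quad(3,-1,-1).
\end{equation}
All of these have total degree one, so the graded Nakayama lemma applies to reduction modulo $\hbar$. The quotient $\Ch(G)/\hbar$ is the ring of invariants of $\mc O$ modulo all the brackets of the $\phi_i$ and $\lambda_\mu$.

\begin{lemma}\label{lem:ideal}
Each $\lambda_\mu$ acts by zero, modulo $\mc J$, on every equivariant polynomial map to a representation of $G$. Equivariant vector fields $v$ preserve $\mc J$, and the relations $K(v)$ span an ideal.
\end{lemma}

\begin{proof}
If $w$ is equivariant and $\xi\in\fg$, then $\xi\cdot w$ is the derivative of $w$ along $([\xi,\phi],[\xi,\lambda])$. Taking $\xi=\lambda_\mu$ gives the first claim. It implies the second, since $v([\lambda_\mu,\phi_i])=[\lambda_\mu,v_i]$. For an invariant $F$ we have $K(Fv)-FK(v)=\hbar\sum_i(\dd F/\dd\phi_i,Lv_i)$, and $Lv_i\equiv0$.
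\end{proof}

\subsection{Traces and Power Sums}

Let $R=\CC[V]$ be the free supercommutative algebra on $\phi_i,\lambda_\mu$. Let $R^+$ and $R^-$ be the spans of the monomials of even and odd total degree, and let $\fm\subset R^+$ be the augmentation ideal. Two elements of $\fm$ play a special role:
\[
u=\phi_1^2+\phi_2^2+\phi_3^2,\qquad \omega=\lambda_1\lambda_2.
\]
Let $\mc F=\Sym(R^+)$, with generators $T(r)$ linear in $r\in R^+$. Note that $T(1)$ is one of the generators. Define $e_m(r)\in\mc F$ by
\[
\sum_m e_m(r)t^m=\exp T(\log(1+tr)),
\]
and write $e_m(r_1,\dots,r_m)$ for the coefficient of $s_1\cdots s_m$ in $e_m(\sum s_ir_i)$.

In types $B$, $C$ and $D$, a point of $\ft\otimes V$ is a tuple $(p_1,\dots,p_n)$ of points of $V$. The functions invariant under all signed permutations form the ring $\mc B_n=((R^+)^{\otimes n})^{S_n}$. For $N\in\{2n,2n+1\}$, define an algebra map
\[
\ev_{n,N}\colon\mc F\to\mc B_n,\qquad T(r)\mapsto\sum_{a=1}^nr(p_a)+(N/2-n)\,r(0).
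\]

\begin{lemma}\label{lem:power}
\begin{enumerate}
\item The map $\ev_{n,N}\colon\Sym(\fm)\to\mc B_n$ is surjective. Its kernel $I_n$ is the ideal generated by the $e_{n+1}(r)$ with $r\in\fm$.
\item A nonzero element of $\mc F$ of degree at most $k$ in the generators has nonzero image under $\ev_{n,2n}$ for some $n\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $e_m(r)=T(r)^m/m!$ plus terms of lower degree, the polarized $e_m$ identify $\bigoplus_m\Sym^m(R^+)$ with $\mc F$, and $\bigoplus_m\Sym^m(\fm)$ with $\Sym(\fm)$. The image of $e_m(r)$ under $\ev_{n,2n}$ is the $m$th elementary symmetric function of the $r(p_a)$. It vanishes for $m>n$, and for $m=n$ it identifies $\Sym^n(R^+)$ with $\mc B_n$. Applying this to the lowest nonzero component proves (2).

Likewise $\bigoplus_{m\le n}\Sym^m(\fm)$ maps isomorphically to $\mc B_n$, so $I_n$ is spanned by the $e_m$ with $m>n$. Part (1) now follows from Newton's recursion
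\[
e_{m+1}(r_0,\dots,r_m)=T(r_0)e_m(r_1,\dots,r_m)-\sum_{i\ge1}e_m(r_1,\dots,r_0r_i,\dots,r_m).\qedhere
\]
\end{proof}

For $r\in R$, let $\hat r$ be the supersymmetrized product of the matrices $\phi_i,\lambda_\mu$ in the defining representation. For orthogonal and symplectic groups, $\hat r$ is self-adjoint when $r\in R^+$ and lies in $\fg$ when $r\in R^-$. Sending $T(r)$ to $\frac12\Tr\hat r$ defines an algebra map
\[
\pi\colon\mc F[\hbar]\to\Ch(G),
\]
and we often omit $\pi$ from the notation. The glueball operator is $S=T(\omega)$. For $G=\OO_N$ or $\Sp_{2n}$, the first fundamental theorem of invariant theory \cite{Procesi} says that traces of words generate the invariants. Hence $\Sym(\fm)$ surjects onto $\Ch(G)/\hbar$, and by Nakayama's lemma $\Sym(\fm)[\hbar]$ surjects onto $\Ch(G)$.

\section{A Quantum Restriction Homomorphism}\label{sec:res}

\subsection{The Gaussian Construction}

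In this subsection $G$ is any reductive group. Write $x,y,z$ for $\phi_1,\phi_2,\phi_3$. Choose root vectors with $(e_\alpha,e_{-\alpha})=1$, and expand $y=y_\ft+\sum y_\alpha e_\alpha$, and similarly for other elements of $\fg$. For $x,\lambda_\mu\in\ft$ put
\[
\omega_\alpha=\alpha(\lambda_1)\alpha(\lambda_2),\qquad P_\alpha=-\frac{\hbar\,\omega_\alpha}{\alpha(x)}.
\]
Then $Le_\alpha=\omega_\alpha e_\alpha$, $P_{-\alpha}=-P_\alpha$ and $\alpha(\lambda_\mu)P_\alpha=0$. Because the $\lambda_\mu$ are odd, a product $P_{\alpha_1}\cdots P_{\alpha_k}$ vanishes when the roots are linearly dependent. If $\gamma=\alpha+\beta$, then $\omega_\beta\omega_\gamma=\omega_\alpha\omega_\beta=\omega_\alpha\omega_\gamma$, and so
\begin{equation}\label{eq:YB}
P_\beta P_\gamma=P_\alpha(P_\beta-P_\gamma).
\end{equation}
For $F\in\mc O$, define $\langle F\rangle$ by restricting $x$ and $\lambda_\mu$ to $\ft$, applying $\exp(\sum_\alpha P_\alpha\dd_{y_\alpha}\dd_{z_{-\alpha}})$, and restricting $y,z$ to $\ft$. Wick's formula reads
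\begin{equation}\label{eq:wick}
\langle y_\alpha F\rangle=P_\alpha\langle\dd_{z_{-\alpha}}F\rangle,\qquad
\langle z_{-\alpha}F\rangle=P_\alpha\langle\dd_{y_\alpha}F\rangle .
\end{equation}

\begin{theorem}\label{thm:res}
The map $F\mapsto\langle F\rangle$ descends to a homomorphism of graded algebras
\[
\res\colon\Ch(G)\to\big(\CC[\ft\otimes V][\alpha(x)^{-1}]\big)^W[\hbar],
\]
where all the roots $\alpha(x)$ are inverted. It agrees with restriction to $\ft$ modulo $\hbar$. It agrees with restriction exactly on invariants that depend only on the $\lambda_\mu$ and on one linear combination of the $\phi_i$.
\end{theorem}

\begin{proof}
The construction is homogeneous and equivariant for the normalizer of $\ft$. It annihilates $\mc J$, by \eqref{eq:wick} and the identity $\alpha(\lambda_\mu)P_\alpha=0$. For $x,\lambda_\mu\in\ft$,
\[
K(0,v,0)=\sum_\alpha\big(\alpha(x)z_{-\alpha}v_\alpha+\hbar\omega_\alpha\dd_{y_\alpha}v_\alpha\big),
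\]
which is annihilated by \eqref{eq:wick}. The same holds for $K(0,0,v)$.

Now consider $K(v,0,0)$. Put $m_\alpha=([e_\alpha,y],z)$, and let $X_\alpha$ be the vector field by which $e_\alpha$ acts on $y$ and $z$. Take the $e_\alpha$-component of the equivariance of $v$ under $e_\alpha$. Multiplying it by $\omega_\alpha$ removes the variation of the $\lambda_\mu$, and leaves
\[
\omega_\alpha\big(-\alpha(x)\dd_{x_\alpha}v_\alpha+X_\alpha v_\alpha+\alpha(v_\ft)\big)=0 .
\]
Therefore
\[
K(v,0,0)=\sum_\alpha\alpha(v_\ft)\,(y_\alpha z_{-\alpha}-P_\alpha)+\sum_\alpha(m_\alpha v_\alpha-P_\alpha X_\alpha v_\alpha).
\]
The first sum is annihilated because $P_\alpha^2=0$. For the second, we claim that $\langle m_\alpha F\rangle=P_\alpha\langle X_\alpha F\rangle$ for every $F$.

Choose a basis of weight vectors $e_b$ of $\fg$, and write $y=\sum y_be_b$ and $z^b=(z,e_b)$. Then $m_\alpha$ is a linear combination of the monomials $y_bz^c$ with $\mathrm{wt}(c)=\mathrm{wt}(b)+\alpha$, and $X_\alpha$ is the same linear combination of the operators $y_b\dd_{y_c}-z^c\dd_{z^b}$. We compare these term by term.
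\begin{itemize}
\item If the weights are roots $\beta$ and $\gamma$, the two sides are $P_\beta P_\gamma$ and $P_\alpha(P_\beta-P_\gamma)$ times $\langle\dd_{z^b}\dd_{y_c}F\rangle$. They agree by \eqref{eq:YB}.
\item If $e_b\in\ft$, both sides equal $P_\alpha y_b\langle\dd_{y_c}F\rangle$.
\item If $e_c\in\ft$, both sides equal $-P_\alpha z^c\langle\dd_{z^b}F\rangle$.
\end{itemize}
This proves the claim, so $\res$ is well defined.

Let $F_1,F_2$ be invariant, and expand $\langle F_1F_2\rangle$ according to the propagators $P_{\alpha_1},\dots,P_{\alpha_k}$ that join $F_1$ to $F_2$. Since $F_1$ is invariant under the torus, such a term vanishes unless a signed sum of the $\alpha_i$ is zero. For $k\ge1$ the product of the propagators then vanishes. Hence $\res$ is multiplicative.

Finally, suppose that $F$ depends on the $\phi_i$ only through $w=a_1x+a_2y+a_3z$. The operator in the exponential acts on $F$ as $a_2a_3\sum_\alpha P_\alpha\dd_{w_\alpha}\dd_{w_{-\alpha}}$, which is zero because $P_{-\alpha}=-P_\alpha$.
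\end{proof}

The ring $R$ is spanned by powers of linear forms in the $\phi_i$ times monomials in the $\lambda_\mu$. So for $G=\OO_N$ or $\Sp_N$ of rank $n$, the last assertion of the theorem gives
\begin{equation}\label{eq:ev}
\res\circ\pi=\ev_{n,N}.
\end{equation}
For these groups $\res$ therefore maps $\Ch(G)$ onto $\mc B_n[\hbar]$, and its kernel is $\pi(I_n[\hbar])$.

\subsection{General Linear and Symplectic Groups}

For these groups no classical operator is lifted. The argument modulo $\hbar$ is the usual one for commuting matrices \cite{Vaccarino,CN}.

\begin{prop}\label{prop:AC}
For $G=\GL_n$ or $\Sp_{2n}$, the map $\res\colon\Ch(G)\to\CC[\ft\otimes V]^W[\hbar]$ is an isomorphism.
\end{prop}

\begin{proof}
Let $G=\Sp_{2n}$, and work modulo $\hbar$, so that the matrices supercommute. For $r\in\fm$ we have $\sum_me_m(r)t^m=\det(1+t\hat r)^{1/2}$. Since $\hat r$ is self-adjoint for the symplectic form, this is a Pfaffian, and hence a polynomial of degree at most $n$. So $\pi(I_n)$ vanishes modulo $\hbar$, and $\res$ is an isomorphism modulo $\hbar$. Its target is free over $\CC[\hbar]$, so its kernel vanishes by Nakayama's lemma. For $\GL_n$, the same argument applies with $R$ in place of $R^+$, with $T(r)=\Tr\hat r$, and with the determinant in place of the Pfaffian.
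\end{proof}

\section{The Quantum Pfaffian}\label{sec:pf}

We now take $G=\OO_N$, with $\fg$ the skew-symmetric matrices, and put $n=\lfloor N/2\rfloor$. It will be important to let $N$ vary. Inside $\mc F$ we write $N$ for the generator $2T(1)$.

\subsection{Normal Forms}

\begin{lemma}\label{lem:NF}
For each word $w$ in the $\phi_i,\lambda_\mu$ there is a unique $\NF(w)\in\mc F[\hbar]$ such that $\pi(\NF(w))=\Tr w$ in $\Ch(\OO_N)$ for all $N$. It is homogeneous for \eqref{eq:grading}, and its coefficient of $\hbar^j$ has degree at most $j+1$ in the generators of $\mc F$.
\end{lemma}

\begin{proof}
Uniqueness follows from \eqref{eq:ev} and Lemma~\ref{lem:power}(2). For existence we induct on the length of $w$. Modulo $\mc J$, the trace $\Tr w$ differs from the trace of its symmetrization by terms $\Tr(w'[\phi_j,\phi_k])$. The symmetrized trace is of the form $2T(r)$, or is zero if the length is odd.

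Apply the relation $K(v)$ in which $v$ is the skew part of $w'$, placed in the remaining direction $\phi_i$. It rewrites $\Tr(w'[\phi_j,\phi_k])$ as $\pm\hbar\Div v$. The endomorphism $X\mapsto\frac12(aXb-(aXb)^{\mathsf T})$ of $\mathfrak{so}_N$ has trace $\frac12(\Tr a\Tr b-\Tr ab^{\mathsf T})$. Hence $\Div v$ is a linear combination, independent of $N$, of traces and of products of two traces, of total length one less than that of $w$. Empty words are allowed. We apply the inductive hypothesis to each factor. Each new power of $\hbar$ adds at most one trace, which gives the degree bound.
\end{proof}

\subsection{An Exact Formula}

Let $\gamma^i$ be the Pauli matrices and let $\rho,\sigma$ be scalars. Consider the operator
\[
M=\rho+\sigma\hat\omega+\sum_i\gamma^i\otimes\phi_i
\]
on $\CC^2\otimes\CC^N$. If $\epsilon$ is a nonzero skew $2\times2$ matrix, then each $\epsilon\gamma^i$ is symmetric, so $(\epsilon\otimes1)M$ is skew-symmetric. Let $Z$ be its Pfaffian, normalized to be monic in $\rho$. Thus $Z$ is a \emph{polynomial} in $\rho$ and $\sigma$ with invariant coefficients, and
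\begin{equation}\label{eq:Z}
Z=\rho^N\exp\tfrac12\Tr\log(M/\rho)
\end{equation}
as a series in $\rho^{-1}$. To express $Z$ in terms of the $T(r)$, define series $Y_b$ by
\begin{equation}\label{eq:Y}
\sum_{b\ge0}s^bY_b=\exp T(\log(\rho^2-u+s\omega))=\sum_m\rho^{N-2m}e_m(s\omega-u).
\end{equation}

\begin{theorem}\label{thm:pf}
Put $\kappa=-2\sqrt{-1}\,\hbar$. Then in $\Ch(\OO_N)[\sigma]((\rho^{-1}))$ we have
\[
Z=\sum_{b\ge0}(2\sigma\rho+\kappa\dd_\rho)^b\,Y_b .
\]
\end{theorem}

The $b$th term is $O(\rho^{N-b})$, so the sum makes sense. We will lift both sides to $\mc F$ and show that a few general properties force the lifts to agree.

\begin{proof}
Let $\mc Z$ be obtained from \eqref{eq:Z} by replacing each trace by its normal form, and let $\mc Z'$ be the right-hand side of the theorem. Both lie in $\rho^N\mc F[\hbar,\sigma][[\rho^{-1}]]$. We first check that both have the following properties.
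\begin{enumerate}
\item[(a)] At $\hbar=0$ the series equals $\exp T(\log((\rho+\sigma\omega)^2-u))$.
\item[(b)] The logarithm of $\rho^{-N}$ times the series has degree at most one in $\sigma$. Its coefficient of $\sigma^i\hbar^j$ has degree at most $j+1$ in the generators of $\mc F$. This coefficient is homogeneous of degree $-i-3j$ in $(\rho,\phi)$, and of degree $i+j$ in each $\lambda_\mu$.
\item[(c)] The image under every $\ev_{n,N}$ is a polynomial in $\rho$.
\end{enumerate}

For $\mc Z$, property (a) is the formula for a $2\times2$ determinant. A word containing $\hat\omega$ twice vanishes modulo $\mc J$, so (b) follows from Lemma~\ref{lem:NF}. Property (c) holds because $\ev_{n,N}\mc Z=\res Z$.

For $\mc Z'$, property (c) holds because $\ev_{n,N}$ sends \eqref{eq:Y} to $\rho^{N-2n}\prod_a(\rho^2-u(p_a)+s\omega(p_a))$. Since $\omega^2=0$, we have $Y_b=Y_0\Gamma^b/b!$, where
\[
\Gamma(\rho)=T\Big(\frac{\omega}{\rho^2-u}\Big).
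\]
Let $\tilde\rho$ be the formal solution of $\tilde\rho=\rho+\kappa\Gamma(\tilde\rho)$. Lagrange's inversion formula states that
\[
\sum_b\frac{\kappa^b}{b!}\dd_\rho^b(\Psi\Gamma^b)=\frac{\Psi(\tilde\rho)}{1-\kappa\Gamma'(\tilde\rho)}
\]
for any series $\Psi$. Substitute $\sigma=\kappa a$, so that $2\sigma\rho+\kappa\dd_\rho=\kappa e^{-a\rho^2}\dd_\rho e^{a\rho^2}$, and take $\Psi=e^{a\rho^2}Y_0$. We obtain
\begin{equation}\label{eq:log}
\log\mc Z'=T(\log(\tilde\rho^2-u))-\log(1-\kappa\Gamma'(\tilde\rho))+\sigma(\rho+\tilde\rho)\Gamma(\tilde\rho).
\end{equation}
Properties (a) and (b) can be read off from this formula.

Next we compare the two series to first order in $\hbar$, after applying $\ev_{2,4}$ and setting $\phi=0$. At $\phi=0$ we have $\Gamma=S\rho^{-2}$, so the first-order term of \eqref{eq:log} is
\begin{equation}\label{eq:first}
\kappa\big((N-2)S\rho^{-3}-3\sigma S^2\rho^{-4}\big).
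\end{equation}
By homogeneity, the corresponding term of $\log\mc Z$ comes from the part of \eqref{eq:Z} that is cubic in $\phi$. Modulo $\mc J$ this part is
\[
\sqrt{-1}\,\Tr(w\phi_1[\phi_2,\phi_3]),\qquad w=\rho^{-3}-3\sigma\rho^{-4}\hat\omega .
\]
Use the relation $K(\frac12(w\phi_1+\phi_1w),0,0)$. It shows that $\res\Tr(w\phi_1[\phi_2,\phi_3])=-\hbar\sum_\alpha\omega_\alpha w_\alpha$, where $w_\alpha$ is the eigenvalue of $X\mapsto\frac12(wX+Xw)$ on $e_\alpha$. For the four roots of $\mathfrak{so}_4$ we have $\sum\omega_\alpha=4S$ and $w_\alpha=\rho^{-3}-\frac32\sigma\rho^{-4}S$. The result is $\kappa(2S\rho^{-3}-3\sigma S^2\rho^{-4})$, which is \eqref{eq:first} for $N=4$.

Now suppose that $\mc Z\ne\mc Z'$. Consider the nonzero terms $\sigma^i\hbar^j\Delta$ of $\log(\mc Z/\mc Z')$, and choose the one with $j$ minimal, and then with $i$ minimal. By (a) and (b) we have $j\ge1$ and $i\in\{0,1\}$. The coefficient of $\sigma^i\hbar^j$ in $\mc Z-\mc Z'$ is $Y_0\Delta$. So by (c), each $\ev_{n,N}(Y_0\Delta)$ is a polynomial in $\rho$, $\phi$ and $\lambda$, and it has degree $N-i-3j$ in $(\rho,\phi)$.

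By (b) and Lemma~\ref{lem:power}(2), this polynomial is nonzero for some $n\le j+1$, with $N=2n$. Hence
\[
0\le2n-i-3j\le2-i-j .
\]
The only possibilities are $j=1$ with $n=2$, and $(i,j)=(0,2)$ with $n=3$. In each case the polynomial has degree at most one in $(\rho,\phi)$. It has even degree in $\lambda$, and hence even degree in $\phi$, so it is independent of $\phi$. It therefore remains nonzero at $\phi=0$.

For $j=1$ this contradicts the first-order comparison. For $(i,j)=(0,2)$, property (b) gives
\[
\Delta|_{\phi=0}=(c_0+c_1N)S^2\rho^{-6}
\]
for some constants $c_0,c_1$. Apply $\ev_{2,N}$, under which $S^2\neq0$. We find that $(c_0+c_1N)\rho^{N-6}$ is a polynomial for $N=4$ and for $N=5$. So $c_0=c_1=0$, which is again a contradiction.
\end{proof}

\subsection{Relations for Quadratic Forms}

\begin{corollary}\label{cor:quad}
In $\Ch(\OO_N)((\rho^{-1}))$, the series $\hbar^bY_b$ is a polynomial in $\rho$ for every $b\geq 0$.
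\end{corollary}

\begin{proof}
Substitute $\sigma=\kappa a$ in Theorem~\ref{thm:pf}, multiply by $e^{\tau\rho+a\rho^2}$, and take the coefficient of $\rho^{-1}$. Here $\tau$ and $a$ are formal variables. Since $Z$ is a polynomial in $\rho$, integration by parts gives
\begin{equation}\label{eq:residue}
\sum_{b\ge0}(-\kappa\tau)^b\Res\big(e^{\tau\rho+a\rho^2}Y_b\big)=0 .
\end{equation}
Each $Y_b$ involves only powers of $\rho$ congruent to $N$ modulo $2$. Let $\varepsilon=0$ if $N$ is odd and $\varepsilon=1$ if $N$ is even. The $b$th term of \eqref{eq:residue} is then divisible by $\tau^{b+\varepsilon}$.

Suppose the claim is known for all indices less than $b$, so that the corresponding terms vanish. The coefficient of $\tau^{b+\varepsilon}$ gives $\kappa^b\Res(\rho^\varepsilon e^{a\rho^2}Y_b)=0$. Expanding in $a$ shows that every negative power of $\rho$ in $\kappa^bY_b$ has zero coefficient.
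\end{proof}

\section{Volume-Preserving Symmetries and the Orthogonal Case}\label{sec:shear}

Corollary~\ref{cor:quad} concerns only the functions $s\omega-u$. In this section we extend it to all of $\fm$.

\subsection{Shears}

\begin{definition}
A \emph{shear} is a vector field on $V$ of the form
\[
\xi=(\ell\cdot\phi)^k\lambda^I\;\nu\cdot\dd_\phi ,
\]
where $\ell,\nu\in\CC^3$ satisfy $\ell\neq0$ and $\ell\cdot\nu=0$, where $\lambda^I$ is a monomial in the $\lambda_\mu$, and where $k+|I|$ is odd.
\end{definition}

A shear preserves $R^+$ and $\fm$.

\begin{lemma}\label{lem:shear}
For each shear $\xi$ there is a $\CC[\hbar]$-linear derivation $\delta_\xi$ of $\Ch(\OO_N)$ such that $\delta_\xi T(r)=T(\xi r)$ for all $r\in R^+$.
\end{lemma}

\begin{proof}
Let $g\in\mathfrak{so}_N$ be the symmetrized matrix attached to $(\ell\cdot\phi)^k\lambda^I$. Consider the equivariant vector field $\hat\xi=(\nu_1g,\nu_2g,\nu_3g)$. It preserves $\mc J$ by Lemma~\ref{lem:ideal}. We have $\Div\hat\xi=0$ because $\ell\cdot\nu=0$. Moreover $\hat\xi(\mc W)=([g,\ell\cdot\phi],\ell'\cdot\phi)$ for a suitable $\ell'$, and this lies in $\mc J$. Thus $K(\hat\xi)\in\mc J[\hbar]$.

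By Lemma~\ref{lem:ideal}, $L$ commutes modulo $\mc J$ with the Jacobian matrix of any equivariant vector field. So the usual formula for the divergence of a bracket holds for $\Div$, and
\[
\hat\xi(K(v))\equiv K([\hat\xi,v])+v(K(\hat\xi))\equiv K([\hat\xi,v])\pmod{\mc J}.
\]
Hence $\hat\xi$ descends to a derivation $\delta_\xi$.

If a word $w$ does not involve $\phi_1$, the anomaly term for its skew part vanishes, so $\Tr(w[\phi_2,\phi_3])=0$ in $\Ch(\OO_N)$. The relations are $\mathrm{SL}_3$-invariant. It follows that the trace of a word in the $\lambda_\mu$ and any two linear combinations of the $\phi_i$ equals the trace of its symmetrization. For $r=(\ell''\cdot\phi)^m\lambda^{I'}$, only such words occur in $\hat\xi(\Tr\hat r)$. This gives $\delta_\xi T(r)=T(\xi r)$, and these elements $r$ span $R^+$.
\end{proof}

\subsection{Ward Identities}

\begin{prop}\label{prop:ward}
Let $k>n$, and let $r_1,\dots,r_k\in\fm$ have total degree $d$ in $\lambda_1$. Then $\hbar^de_k(r_1,\dots,r_k)=0$ in $\Ch(\OO_N)$.
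\end{prop}

\begin{proof}
Let $\bar T$ agree with $T$ on $\fm$ and satisfy $\bar T(1)=n$. Put $\mc D(f)=\exp\bar T(\log f)$, so that
\[
\mc D(t+r)=\sum_mt^{n-m}e_m(r)\in\Ch(\OO_N)((t^{-1}))\qquad\text{for }r\in\fm.
\]
For $k\ge0$ and $r_i\in R^+$, let $D(r_1,\dots,r_k)$ be the coefficient of $s_1\cdots s_k$ in $\mc D(t-u+\sum s_ir_i)$. When all the $r_i$ lie in $\fm$, its coefficient of $t^{n-k}$ is $e_k(r_1,\dots,r_k)$. So it suffices to prove the following claim: if $r_1,\dots,r_k\in R^+$ have total degree $d$ in $\lambda_1$, then $\hbar^dD(r_1,\dots,r_k)$ is a polynomial in $t$.

The derivative of $\mc D$ at $f$ in the direction $hf$ is $\bar T(h)\mc D(f)$, for $h\in R^+$. By Lemma~\ref{lem:shear}, its derivative in the direction $\xi f$ is $\delta_\xi\mc D(f)$. Taking $f=t-u+\sum_{i\ge2}s_ir_i$ gives two identities:
\begin{align}
D(hu,r_2,\dots,r_k)&=tD(h,r_2,\dots,r_k)-\bar T(h)D(r_2,\dots,r_k)+\sum_{i\ge2}D(r_2,\dots,hr_i,\dots,r_k),\label{eq:W1}\\
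D(\xi u,r_2,\dots,r_k)&=-\delta_\xi D(r_2,\dots,r_k)+\sum_{i\ge2}D(r_2,\dots,\xi r_i,\dots,r_k).\label{eq:W2}
\end{align}

Every polynomial on $\CC^3$ is a harmonic polynomial plus a multiple of $u$, and the harmonic polynomials are spanned by the powers $(\ell\cdot\phi)^m$ with $\ell\cdot\ell=0$. For such an $\ell\neq0$, and for $m\ge1$ with $m+|I|$ even, we have
\[
(\ell\cdot\phi)^m\lambda^I=\xi u,\qquad\text{where}\quad\xi=\tfrac12(\ell\cdot\phi)^{m-1}\lambda^I\,\ell\cdot\dd_\phi
\]
is a shear. Hence $R^+$ is spanned by $1$, $\omega$, and homogeneous elements of the forms $hu$ and $\xi u$.

We prove the claim by induction on $k$, and then on the total degree of the $r_i$ in $\phi$. If some argument has the form $hu$ or $\xi u$, apply \eqref{eq:W1} or \eqref{eq:W2}. Each term on the right is covered by the induction, and its arguments have total degree at most $d$ in $\lambda_1$. It remains to treat the case where every argument is $1$ or $\omega$. Then exactly $d$ arguments equal $\omega$, and $D(r_1,\dots,r_k)$ is a $t$-derivative of $d!\,\rho^{2n-N}Y_d$, evaluated at $\rho^2=t$. The claim now follows from Corollary~\ref{cor:quad}.
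\end{proof}

To obtain a uniform power of $\hbar$, we use the three shears $\xi_i=\lambda_1\dd_{\phi_i}$.

\begin{lemma}\label{lem:koszul}
Under the operators $\xi_1,\xi_2,\xi_3$, the space $\Sym^{n+1}(\fm)$ is generated by its elements of degree at most $\max(n-2,0)$ in $\lambda_1$.
\end{lemma}

\begin{proof}
This space is an equivariant direct summand of $R^{\otimes(n+1)}$, so it suffices to treat the latter. Its variables are $\phi_i^{(a)}$ and $\lambda_\mu^{(a)}$ for $1\le a\le n+1$. For the standard Hermitian form on polynomials, the adjoint of $\xi_i$ is
\[
\iota_i=\sum_a\phi_i^{(a)}\,\dd/\dd\lambda_1^{(a)}.
\]
Regard polynomials in the $\lambda_1^{(a)}$ as exterior forms on $\CC^{n+1}$. Then $\iota_i$ is contraction with the vector $(\phi_i^{(a)})_a$. Over the field of rational functions in the $\phi_i^{(a)}$, these three vectors span a subspace of dimension $\min(3,n+1)$. A nonzero form killed by all three contractions therefore has degree at most $\max(n-2,0)$. In higher degrees, the images of the $\xi_i$ have zero orthogonal complement, and so they span. We conclude by induction on the degree in $\lambda_1$.
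\end{proof}

\subsection{The Restriction Theorem}

\begin{theorem}\label{thm:orth}
For $G=\SO_N$ of rank $n$, the map $\res$ is a surjection onto $\CC[\ft\otimes V]^W[\hbar]$. Its kernel is the $\hbar$-torsion submodule of $\Ch(G)$, and is annihilated by $\hbar^c$, where $c=\max(n-2,0)$.
\end{theorem}

\begin{proof}
First consider $\OO_N$. By Lemma~\ref{lem:shear}, the kernel of $\hbar^ce_{n+1}\colon\Sym^{n+1}(\fm)\to\Ch(\OO_N)$ is stable under the $\xi_i$. By Proposition~\ref{prop:ward} it contains the generators of Lemma~\ref{lem:koszul}, so it is everything. By Lemma~\ref{lem:power}(1), $\hbar^c$ annihilates $\pi(I_n[\hbar])$, which is the kernel of the surjection $\Ch(\OO_N)\to\mc B_n[\hbar]$. The target is torsion-free, so the kernel is the torsion submodule. This settles the case of odd $N$, because then $\OO_N=\SO_N\times\{\pm1\}$ and $-1$ acts trivially on $\fg$.

For $N=2n$ we have $\Ch(\SO_N)=\Ch(\OO_N)\oplus C^-$, where $\OO_N$ acts on $C^-$ by the determinant. Likewise $\CC[\ft\otimes V]^W=\mc B_n\oplus\mc B_n^-$, where $\mc B_n^-=((R^-)^{\otimes n})^{S_n}$. We show that $\res$ maps $C^-$ isomorphically onto $\mc B_n^-[\hbar]$.

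Let $F\in C^-$. Then $F\Pf(x)$ lies in $\Ch(\OO_N)$, so $\res(F)\,x_1\cdots x_n$ is a polynomial, where $\pm x_a$ are the eigenvalues of $x$. The denominator of $\res(F)$ is a product of roots $x_a\pm x_b$, which are prime to $x_1\cdots x_n$. So $\res(F)$ is a polynomial, and it lies in $\mc B_n^-[\hbar]$.

By the first fundamental theorem for $\SO_N$ \cite{Weyl}, the space $C^-/\hbar$ is spanned by products of traces with polarizations of $\Pf(\hat r)$, for $r\in R^-$. Modulo $\hbar$, the product $T(h)\Pf(\hat r)$ is the derivative of the Pfaffian in the direction $hr$. Hence the polarized Pfaffian is a surjection $\Sym^n(R^-)\to C^-/\hbar$. Its composite with restriction to $\ft$ is an isomorphism onto $\mc B_n^-$. So $C^-\to\mc B_n^-[\hbar]$ is an isomorphism modulo $\hbar$, and hence an isomorphism.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Corollary~\ref{cor:S} follows: by \eqref{eq:ev}, both rings are identified with $\mc B_n[\hbar^{\pm1}]$ in such a way that $T(r)$ corresponds to $\sum_ar(p_a)$ for all $r\in\fm$.

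\section{Loop Orders}\label{sec:loops}

As a graded $\CC[\hbar]$-module, $\Ch(G)$ is a direct sum of copies of $\CC[\hbar]$ and of modules $\CC[\hbar]/\hbar^r$. A summand of the second kind is a classical operator that is lifted at $r$ loops; that is, it is hit by the differential $d_r$ in the spectral sequence of the $\hbar$-adic filtration. Theorem~\ref{thm:orth} thus gives the upper bound in Theorem~\ref{thm:loops}. By \cite{ChoiLee} and \cite{LLC} respectively, this bound is attained for $n=3$ and for $n=5$.

For the lower bound we use powers of $S$. The case $j=0$ of the next statement is the nonvanishing result of Witten \cite{Witten}, and lower bounds on the loop order of glueball lifts were already obtained in \cite{LLC}. We include a short proof to show that our upper bound has the correct order of growth.

\begin{prop}\label{prop:lower}
If $2j<N-2-k$, then $\hbar^jS^k\ne0$ in $\Ch(\OO_N)$.
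\end{prop}

\begin{proof}
Extend $\NF$ multiplicatively to formal polynomials in traces of words. By \eqref{eq:ev} and Lemma~\ref{lem:power}(2), it annihilates any expression that vanishes in $\Ch(\OO_N)$ for all $N$. This includes the trace of any word containing $\lambda_1$ twice. By the first fundamental theorem, it also includes formal lifts of all the relations in Definition~\ref{def:ch}. So for fixed $N$, the kernel of $\Sym(\fm)[\hbar]\to\Ch(\OO_N)$ is spanned over $\CC[\hbar]$ by the normal forms of the trace identities of $\mathfrak{so}_N$.

By the second fundamental theorem \cite{Weyl,Procesi}, these identities are spanned by the following expressions. Draw each letter as an edge whose ends are its two matrix indices. Join ends in pairs to form $N+1$ paths and some loops. Divide the $2N+2$ free ends into two sets of size $N+1$, and take the signed sum over all ways of contracting the first set with the second.

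Suppose such an identity has $N+1+e$ letters and nonzero normal form. Each loop has at least two letters, so at most $e$ of the paths and loops have more than one letter. Each of these contains $\lambda_1$ at most once. A path consisting of the single letter $\lambda_1$ has zero, one or two ends in the first set. There is at most one such path of each of these three kinds, because exchanging two of the same kind is an even permutation of the free ends, while $\lambda_1$ is odd. So the identity contains $\lambda_1$ at most $3+e$ times.

By \eqref{eq:grading}, an identity that contributes to $\hbar^jS^k$ has degree $(3i,k-i,k-i)$ for some $i\le j$. It has $2k+i$ letters. Hence $k-i\le3+(2k+i-N-1)$, that is, $2i\ge N-2-k$. Under our hypothesis there is no such identity, while $\hbar^jS^k$ is nonzero in $\Sym(\fm)[\hbar]$.
\end{proof}

Take $N=2n+1$ with $n\ge3$. The operator $S^{n+1}$ lies in the kernel of $\res$, so it is torsion. By Proposition~\ref{prop:lower}, it is not annihilated by $\hbar^j$ when $2j<n-2$. This proves the lower bound in Theorem~\ref{thm:loops}. Together with Proposition~\ref{prop:AC}, it also shows that the classical chiral ring of $\SO_{2n+1}$ is strictly larger than that of $\Sp_{2n}$ for every $n\ge3$.

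\begin{thebibliography}{99}

\bibitem{BGKWWY} K.~Budzik, D.~Gaiotto, J.~Kulp, B.~R.~Williams, J.~Wu and M.~Yu, \emph{Semi-chiral operators in 4d $\mc N=1$ gauge theories}, JHEP 05 (2024) 245.

\bibitem{BK} K.~Budzik and J.~Kulp, \emph{Loop corrected supercharges from holomorphic anomalies}, arXiv:2512.07771.

\bibitem{CDSW} F.~Cachazo, M.~R.~Douglas, N.~Seiberg and E.~Witten, \emph{Chiral rings and anomalies in supersymmetric gauge theory}, JHEP 12 (2002) 071.

\bibitem{Chang} C.-M.~Chang, \emph{Super-Chevalley restriction and relative Lie algebra cohomology over the $2|3$ algebra}, arXiv:2604.23549.

\bibitem{CL} C.-M.~Chang and Y.-H.~Lin, \emph{Violation of S-duality in classical $Q$-cohomology}, arXiv:2510.24008.

\bibitem{CY} C.-M.~Chang and X.~Yin, \emph{1/16 BPS states in $\mc N=4$ super-Yang--Mills theory}, Phys. Rev. D 88 (2013) 106005.

\bibitem{CN} T.-H.~Chen and B.~C.~Ng\^o, \emph{Invariant theory for the commuting scheme of symplectic Lie algebras}, arXiv:2102.01849.

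\bibitem{ChoiLee} J.~Choi and E.~Lee, \emph{Konishi lifts a black hole}, arXiv:2511.09519.

\bibitem{DGLVZ} R.~Dijkgraaf, M.~T.~Grisaru, C.~S.~Lam, C.~Vafa and D.~Zanon, \emph{Perturbative computation of glueball superpotentials}, Phys. Lett. B 573 (2003) 138--146.

\bibitem{EGW} C.~Elliott, O.~Gwilliam and B.~R.~Williams, \emph{Higher deformation quantization for Kapustin--Witten theories}, arXiv preprint (2021).

\bibitem{GLRT} A.~Gadde, E.~Lee, R.~Raj and S.~Tomar, \emph{Probing non-graviton spectra in $\mc N=4$ SYM via BMN truncation and S-duality}, arXiv:2506.13887.

\bibitem{KW} A.~Kapustin and E.~Witten, \emph{Electric-magnetic duality and the geometric Langlands program}, Commun. Number Theory Phys. 1 (2007) 1--236.

\bibitem{KLM1} T.~Kibe, S.~van Leuven and K.~Mathieson, \emph{Non-Coulomb $Q$-cohomology and quantum lifting}, arXiv:2610.22332.

\bibitem{KLM2} T.~Kibe, S.~van Leuven and K.~Mathieson, \emph{Non-perturbative constraints on BPS lifting in $\mc N=4$ super Yang--Mills theory}, arXiv:2612.11948.

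\bibitem{KMMR} J.~Kinney, J.~Maldacena, S.~Minwalla and S.~Raju, \emph{An index for 4 dimensional super conformal theories}, Commun. Math. Phys. 275 (2007) 209--254.

\bibitem{LLC} B.~Li, K.~Liu and C.-M.~Chang, \emph{Holomorphic Feynman diagrams in four dimensions and the quantum BPS ring}, arXiv:2611.24160.

\bibitem{Procesi} C.~Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. 19 (1976) 306--381.

\bibitem{Vaccarino} F.~Vaccarino, \emph{Linear representations, symmetric products and the commuting scheme}, J. Algebra 317 (2007) 634--641.

\bibitem{Vey} J.~Vey, \emph{Sur le lemme de Morse}, Invent. Math. 40 (1977) 1--9.

\bibitem{Weyl} H.~Weyl, \emph{The Classical Groups}, Princeton University Press, 1939.

\bibitem{Witten} E.~Witten, \emph{Chiral ring of $Sp(N)$ and $SO(N)$ supersymmetric gauge theory in four dimensions}, arXiv:hep-th/0302194.

\end{thebibliography}

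\end{document}
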